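# Weight-shifting inverses of the cosmological unifying relations at all multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unifying relations turn a gluon correlator in dS$_4$ into correlators containing pairs of conformally coupled scalars. We determine, for every multiplicity $n\ge3$, whether weight-shifting operators can undo this step. For a single unifying operator they cannot: no weight-shifting operator, of any order and acting on any number of legs, restores the Ward identity of the gluon. This includes $n=3$, where the previously proposed inverse turns out to annihilate the mixed correlator. The same obstruction rules out rational conformally coupled seeds for gluon correlators. When the mixed correlators of all pairings are used together, an inverse does exist. We give it in closed form for all $n$ and prove that it returns the full gluon correlator, including its longitudinal part.

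## 1 Introduction

Correlators on the late-time boundary of de Sitter (dS) space record the particles and interactions present during inflation. For spinning fields they are laborious to compute, so one aim of the cosmological bootstrap [2] is to obtain them from simpler correlators.

Two kinds of operators relate correlators of different spin. Weight-shifting operators [3–5] come from conformal symmetry and are usually used to raise spins. Unifying operators [6,7] come from the structure of Yang–Mills (YM) theory and lower them: $\mathcal T[ab]=\partial/\partial(\vec\epsilon_a\cdot\vec\epsilon_b)$ replaces gluons $a$ and $b$ by conformally coupled scalars.

Chen and Tao [1] asked whether operators of the first kind can invert those of the second. They proposed an inverse at three points and found that their candidates fail at four points. They then assembled the four-gluon $s$-channel from several mixed correlators. Their analysis concerns particular operators, and it leaves higher multiplicities open.

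Several related results are known. In flat space there is an inverse transmutation, built from derivatives with respect to $\epsilon_a\cdot k_b$ [8]. In (A)dS, weight-shifting representations of gluon correlators were given at three and four points in [9,10], and supersymmetry relates the four-gluon correlator to a scalar one [11]. At higher multiplicity there are expansions in flat amplitudes [12], reconstructions from cuts [13] and differential BCJ relations [14]. Weight-shifting is also known to fail in examples with special dimensions or divergences [15,16]. To our knowledge, none of these works decides whether the inverse exists.

We prove two results at every multiplicity.

- **Theorem 1.** Weight-shifting cannot produce the gluon correlator from rational correlators that all have a conformally coupled scalar on the same leg. In particular, no $\mathcal T[ab]$ has a weight-shifting inverse for any $n\ge3$.
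- **Theorem 2.** The gluon correlator is an explicit alternating sum of spin-raising operators acting on the mixed correlators of all pairings.

Both theorems concern the full tensor, longitudinal components included. For $n=3,4$, the cases studied in [1], we prove that the obstruction persists even if only the transverse part has to match.

Sections 2 and 3 set up the two kinds of operators. Section 4 treats three points as a warm-up and then proves the theorems. Section 5 lists open problems, and Appendix A deals with transverse parts.

## 2 Weight-shifting operators

We write $k_a=|\vec k_a|$ and $k_I=|\sum_{a\in I}\vec k_a|$ for the energies. Letters $a,b$ label legs and $i,j$ label the three boundary directions. On a scalar and on a vector of dimension $\Delta$, the special conformal generator is

$$
\mathcal K^i_{(\Delta)}=k^i\partial^2-2(\vec k\cdot\vec\partial)\,\partial^i+2(\Delta-3)\partial^i,\qquad
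(\mathcal K^iJ)^j=\mathcal K^i_{(\Delta)}J^j+2\delta^{ij}\,\vec\partial\cdot\vec J-2\partial^jJ^i . \tag{2.1}
$$

The generator acting on leg $a$ is denoted by $\mathcal K_a$.

A *conformal correlator* is a tensor on the locus $\sum_a\vec k_a=0$ that is rotation covariant, homogeneous of degree $\sum_a\Delta_a-3(n-1)$, and annihilated by $\sum_a\mathcal K_a$. We use a standard fact [17,18]. On any tensor with these rotation and scaling properties, $\sum_a\mathcal K_a$ can be evaluated using any extension off the locus that shares those properties. We may therefore eliminate any one momentum and drop its generator.

A function is *rational* if it is a polynomial in the momentum components and energies, divided by a product of energies and sums of energies.

Let $\vec K_{ab}=\partial_{\vec k_a}-\partial_{\vec k_b}$, and let $\vec z_a$ be auxiliary vectors. On two scalars of dimension 2, the spin-raising and weight-raising operators of [4,5] are

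$$
S^{++}_{ab}=\vec z_a\cdot\vec z_b+(\vec z_b\cdot\vec k_b)\,\vec z_a\cdot\vec K_{ab}-(\vec z_a\cdot\vec k_a)\,\vec z_b\cdot\vec K_{ab}-\tfrac12(\vec z_a\cdot\vec k_a)(\vec z_b\cdot\vec k_b)K_{ab}^2, \tag{2.2}
$$

$$
\mathcal W^{++}_{ab}=\tfrac12k_a^2k_b^2K_{ab}^2+(k_a^2\vec k_b-k_b^2\vec k_a)\cdot\vec K_{ab}-\vec k_a\cdot\vec k_b . \tag{2.3}
$$

An impossibility proof needs a general definition, for which we follow [3]. A *weight-shifting operator* is a finite sum

$$
W=\sum_AU_A\,W^A, \tag{2.4}
$$

where $U_A$ acts on leg 1 and $W^A$ on the remaining legs. Both are matrix differential operators whose coefficients are polynomial in the components of the $\vec k_a$ and in $k_a^{\pm1}$. A conformal generator $g$ acts on them by $W^A\mapsto g_{\rm out}W^A-W^Ag_{\rm in}$. We require the $W^A$ to transform in a finite-dimensional representation $V$, and the $U_A$ in its dual.

Every product of the bilocal operators of [4,5] has this form. So does every such product with shadow transforms inserted, for example the multiplication of a dimension-one scalar by its energy. Intermediate spins and dimensions are unrestricted. The operators that raise the spin of an internal line act on a single channel, and are not part of this definition.

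We will need the behaviour of (2.1) near the complex cone $\vec k^2=0$ of one leg. A rational function splits into an even and an odd part under $k\to-k$. Near a generic point of the cone, each nonzero part equals $k^sf$, where $f$ is holomorphic and does not vanish identically on the cone. We call $s$ its *order*. Direct differentiation gives $\mathcal K^i(k^sf)=k^{s-2}I+O(k^s)$, with

$$
\begin{aligned}
I^i&=s(2\Delta-3-s)\,k^if &&\text{(scalar)},\\
I^{ij}&=s\big[(1-s)k^if^j-2k^jf^i+2\delta^{ij}\,\vec k\cdot\vec f\,\big] &&\text{(vector, }\Delta=2).
\end{aligned} \tag{2.5}
$$

The derivatives of $f$ cancel at this order. The symmetric traceless part of the second line is

$$
I^{\langle ij\rangle}=-s(s+1)\,k^{\langle i}f^{j\rangle}. \tag{2.6}
$$

The tensor $k^{\langle i}f^{j\rangle}$ is nonzero whenever $\vec k$ and $\vec f$ are nonzero. Indeed, their symmetrized product has rank one or two, so it is not a multiple of $\delta^{ij}$.

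**Lemma 1.** *Suppose that $\mathcal K^iu=L^iu$, where $L^i$ acts only on other variables and indices.*

*(a) If $u$ is a scalar of dimension $\Delta=1$ or $2$, its even part has order $0$ and its odd part has order $2\Delta-3$, unless they vanish.*

*(b) If $u$ is a vector of dimension 2, a nonzero odd part has order $-1$, and $f^j=k^jg$ on the cone.*

*Proof.* The right side is $O(k^s)$, so $I=0$ on the cone. This gives (a). In (b), equation (2.6) forces $s=-1$, and the antisymmetric part of $I^{ij}$ then forces $\vec f\parallel\vec k$. ∎

## 3 Unifying relations for cosmological correlators

YM theory with conformally coupled scalars is classically Weyl invariant in four dimensions. Up to an overall factor, its tree-level dS wavefunction coefficients are therefore those of the flat Euclidean half-space $t\ge0$.

We use the dimensional reduction of higher-dimensional YM theory. It has a gauge field $A_\mu$ and adjoint scalars $\varphi^I$, whose flavour indices are contracted with a constant metric $h_{IJ}$. With $D=\partial+[A,\cdot\,]$, the field equations are

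$$
D_\nu\mathbb F_{\nu\mu}=[\varphi_I,D_\mu\varphi^I],\qquad D^2\varphi^J+[\varphi_I,[\varphi^I,\varphi^J]]=0 . \tag{3.1}
$$

Let $S[\bar A,\bar\varphi]$ be the action of the perturbative solution that has boundary values $\bar A_i,\bar\varphi^I$ and decays at large $t$. Its colour-ordered Taylor coefficients are the correlators. We denote the $n$-gluon correlator by $\Psi_n=\langle J\cdots J\rangle$.

A coefficient with scalar legs is a sum over pairings of those legs, with one factor of $h$ for each pair. For a set $M$ of disjoint pairs, let $\Phi_M$ be the function multiplying that pairing, the unpaired legs being gluons. Thus $\Phi_\emptyset=\Psi_n$. For transverse polarizations, the unifying relations [6,7] take the form

$$
\Phi_M=\prod_{(ab)\in M}\mathcal T[ab]\;\Psi_n . \tag{3.2}
$$

This follows by giving the polarizations components along the reduced directions, which also fixes our signs. The quartic scalar vertex matters only when $M$ has at least two pairs.

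We need three properties of these correlators.

First, every $\Phi_M$ is a rational conformal correlator, and all its legs have dimension 2. The bulk integrals involve only exponentials, and they produce the familiar poles in sums of energies [13,19].

Second, gauge invariance of $S$ gives the Ward identity

$$
\vec k_1\cdot\Psi_n=\kappa\Big[\Psi_{n-1}(\vec k_1+\vec k_2,\vec k_3,\dots,\vec k_n)-\Psi_{n-1}(\vec k_2,\dots,\vec k_{n-1},\vec k_n+\vec k_1)\Big], \tag{3.3}
$$

where $\kappa\ne0$ depends on the normalization.

Third, $\Psi_n$ is not even in the energy of any of its legs. This is clear for $\Psi_2\propto k\,\delta^{ij}-k^ik^j/k$. For $n\ge3$, the first term of (3.3) does not contain the energy $k_2$, while the second has a nonzero odd part in $k_2$ by induction. Cyclic symmetry extends the statement to every leg.

## 4 Inverting the unifying relations

### 4.1 Warm-up: three points

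Put $E=k_1+k_2+k_3$ and $p=\vec\epsilon_1\cdot\vec k_2$, so that $\langle J\varphi\varphi\rangle=2p/E$ in the normalization of [1]. The inverse of $\mathcal T[23]$ proposed in Section 4.1 of that paper is

$$
(H_{23}+D_{22}D_{33}-2D_{23}D_{32})\,\mathcal W^{++}_{23}. \tag{4.1}
$$

All we need about the bracket is that its coefficients are polynomial and that it lowers the degree in $(\vec k_2,\vec k_3)$ by two.

The derivative $\vec K_{23}$ keeps $\vec k_1$ fixed. With $\sigma=k_2+k_3$, we have

$$
(\vec K_{23}E)^2=\frac{E(\sigma-k_1)}{k_2k_3},\qquad K_{23}^2E=\frac{2\sigma}{k_2k_3},\qquad \vec\epsilon_1\cdot\vec K_{23}E=\frac{\sigma p}{k_2k_3}.
$$

Evaluating the three terms of (2.3) in turn gives

$$
\mathcal W^{++}_{23}\frac pE=\frac pE\left[-k_2k_3+\Big(\frac{\sigma(\sigma-k_1)}2-k_2^2-k_3^2\Big)+\frac{k_2^2+k_3^2-k_1^2}2\right]=-\frac12k_1p . \tag{4.2}
$$

At fixed $\vec k_1$ this is linear in $\vec k_2$, so the bracket in (4.1) annihilates it. Hence (4.1) sends $\langle J\varphi\varphi\rangle$ to zero, although it has the correct quantum numbers.

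The correlator of a current with two massless scalars contains $\log E$, and $\mathcal W^{++}_{23}$ cannot create a logarithm from a rational function. A failure of this type was noticed for scalar three-point functions in [15]. We now show that no other choice of operators avoids it.

### 4.2 $n$ points: the obstruction

**Theorem 1.** *Let $n\ge3$. Let $X$ be a finite sum of terms $WF$, where each $W$ is a weight-shifting operator and each $F$ is a rational conformal correlator whose leg 1 is a scalar of dimension 2. Suppose that legs 1 and 2 of $X$ are vectors of dimension 2.*

*Let $G$ be a rational conformal correlator with the quantum numbers of legs $2,\dots,n$ of $X$, and suppose that it is not even in the energy of its first leg. Then $X$ cannot satisfy*

$$
\vec k_1\cdot X=G(\vec k_1+\vec k_2,\vec k_3,\dots,\vec k_n)-G(\vec k_2,\dots,\vec k_{n-1},\vec k_n+\vec k_1). \tag{4.3}
$$

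The proof constructs a rational scalar "partner" $Y$ with $\mathcal K^iY=X^i$. It then shows that (4.3) leaves no room for such a partner.

**Step 1: placing leg 1 at the origin.** Consider one term $WF$. Let $N$ be the space of polynomials in the components of $\vec k$ and in $k^{\pm1}$. For $q\in N$ define

$$
F[q]=\int d^3k_1\;q(\vec k_1)\,\delta^3\Big(\sum_a\vec k_a\Big)F .
$$

This is $q(\vec k_1)F$, regarded as a function of $\vec k_2,\dots,\vec k_n$. The transpose of $\mathcal K_{(\Delta)}$ is $\mathcal K_{(3-\Delta)}$. Invariance of $F$ therefore gives

$$
\sum_{a\ge2}\mathcal K^i_a\,F[q]=-F[\mathcal K^i_{(1)}q].
$$

Let $v^A$ be the basis of $V$ corresponding to the $W^A$. On $V\otimes N$ define

$$
\iota(v^A\otimes q)=W^AF[q],\qquad \mathsf K^i=\mathcal K^i_V\otimes1-1\otimes\mathcal K^i_{(1)} .
$$

Then

$$
\sum_{a\ge2}\mathcal K^i_a\circ\iota=\iota\circ\mathsf K^i, \tag{4.4}
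$$

and $\iota$ intertwines rotations and dilatations in the same way.

Integrating $U_A$ by parts, we find

$$
(WF)^j=\iota(\xi^j),\qquad \xi^j=\sum_Av^A\otimes (U^j_A)^T1,
$$

where $j$ is the vector index of leg 1. The transposed special conformal generator of the output leg annihilates constants. The invariance of (2.4) thus implies

$$
\mathsf K^i\xi^j=0 . \tag{4.5}
$$

It also implies that $\xi^j$ transforms as a vector of dimension 2.

**Step 2: the partner.** Apply Lemma 1(a) with $\Delta=1$ to (4.5). It gives $\xi^j=\xi^j_++k^{-1}\xi^j_-$, where $\xi^j_\pm$ are polynomial in the components of $\vec k$. The two parts satisfy (4.5) separately. Since $\mathcal K_{(1)}k^{-1}=k^{-1}\mathcal K_{(2)}$, both reduce to polynomials acted on by $\mathcal K_{(\Delta)}$, with $\Delta=1$ or $2$.

For these two values, only constants are annihilated by all three $\mathcal K^i_{(\Delta)}$. To see this, note that the common kernel is graded and rotation invariant. It is therefore spanned by polynomials $k^{2m}H_\ell$, with $H_\ell$ harmonic of degree $\ell$. Equation (2.5) excludes $m>0$. The identity

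$$
\mathcal K^i_{(\Delta)}H_\ell=-2(\ell+2-\Delta)\,\partial^iH_\ell
$$

excludes $\ell>0$.

Now consider the map $q\mapsto[e^{-\vec b\cdot\mathcal K_{(\Delta)}}q]_{\vec k=0}$ to polynomials in an auxiliary vector $\vec b$. It is injective. Indeed, repeated application of the commuting generators to a nonzero homogeneous $q$ ends on a nonzero element of the kernel, which is a constant. The map also preserves degree, so it is bijective.

The matrices $\mathcal K^i_V$ commute and are nilpotent, so $e^{\vec b\cdot\mathcal K_V}$ is a polynomial matrix with polynomial inverse. It follows that

$$
\tau(\xi)=\big[e^{\vec b\cdot\mathsf K}\xi\big]_{\vec k=0}
$$

is a bijection between $V$-valued polynomials in $\vec k$ and $V$-valued polynomials in $\vec b$. It turns $\mathsf K^i$ into $\partial/\partial b^i$.

By (4.5), $\tau(\xi^j_\pm)=w_\pm^j$ is independent of $\vec b$. Set

$$
\eta_\pm=\tau^{-1}(\vec b\cdot\vec w_\pm),\qquad \eta=\eta_++k^{-1}\eta_- .
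$$

Then $\mathsf K^i\eta=\xi^i$. Since $\tau$ respects rotations and scaling, $\eta$ is a scalar of dimension 3.

Let $Y$ be the sum of $\iota(\eta)$ over the terms of $X$. It is rational, and it has the rotation and scaling properties of a correlator whose leg 1 is a scalar of dimension 3. By (4.4), $\sum_{a\ge2}\mathcal K_a^iY=X^i$. Eliminating $\vec k_n$ instead of $\vec k_1$, we obtain

$$
\Big(\mathcal K^i_{(3)}+\sum_{a=2}^{n-1}\mathcal K^i_a\Big)Y=X^i , \tag{4.6}
$$

where the first term acts on $\vec k_1$.

**Step 3: the soft limit.** Work near $\vec k_1=0$, with the other momenta generic. Each seed has the form $F=F_++k_1F_-$ with $F_\pm$ analytic. Rationality alone would allow a power of $\vec k_1^2$ in the denominator. In that case Lemma 1(a) makes the numerator vanish on the cone, so the power cancels.

Multiplying $F$ by a polynomial, or by a polynomial divided by $k_1$, leaves its even part analytic. Applying $W^A$ does too. The even parts of $X$ and $Y$ in $k_1$ are therefore analytic at $\vec k_1=0$. Call their values there $X_0$ and $Y_0$. These are rational functions of the remaining $n-1$ momenta.

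Suppose that (4.3) holds. With the last momentum eliminated, its right side is $G(\vec k_2+\vec k_1,\dots)-G(\vec k_2,\dots)$. At first order in $\vec k_1$ this gives $X_0^i=\partial G/\partial k_2^i$.

Both terms of $\mathcal K_{(3)}$ contain a factor of $\vec k_1$, so it does not contribute at $\vec k_1=0$. Equation (4.6) becomes

$$
\sum_{a=2}^{n-1}\mathcal K^i_a\,Y_0=\frac{\partial G}{\partial k_2^i}. \tag{4.7}
$$

**Step 4: the contradiction.** Take the odd part of (4.7) in $k\equiv k_2$, and let $j$ now be the vector index of leg 2. By Lemma 1(b), the odd part of $G^j$ is $k^{-1}k^jg+O(k)$, with $g\neq0$ on the cone. The right side of (4.7) is then

$$
-k^{-3}\,k^ik^jg+O(k^{-1}).
$$

On the cone, $k^ik^jg$ is a nonzero symmetric traceless tensor.

Let $s$ be the order of the odd part of $Y_0$. The generators with $a\ge3$ do not lower the order, so (2.5) controls the left side. There are three cases.

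- If $s\le-3$, then (2.6) gives a nonzero term of order $k^{s-2}$, which is too singular.
- If $s\ge1$, or if the odd part vanishes, the left side is $O(k^{-1})$, which is not singular enough.
- If $s=-1$, then (2.6) shows that the coefficient of $k^{-3}$ has no symmetric traceless part.

Each case contradicts (4.7). ∎

Equation (4.7) has a simple meaning. Since $\partial\mathcal K^i_{(\Delta)}/\partial\Delta=2\partial^i$, it asks for a first-order change in the dimension of leg 2. Such a change shifts the power of $k_2$ and produces $\log k_2$, which a rational function cannot supply.

Taking $G=\kappa\Psi_{n-1}$ and using Section 3 and cyclic symmetry, we obtain the following.

**Corollary.** *For every $n\geq3$, the correlator $\Psi_n$ is not a sum of weight-shifting operators acting on rational conformal correlators that share a conformally coupled scalar leg. In particular:*

1. *No $\mathcal T[ab]$, and no product of such operators, has a weight-shifting inverse.*
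2. *A family of $\Phi_M$ can generate $\Psi_n$ only if each leg is a gluon in some member of the family.*
3. *If $\Psi_n$ is generated from seeds whose legs are all conformally coupled scalars, some seed is not rational.*

The last statement explains why the three-point seed in [5,9] is logarithmic although the gluon correlator is not. The theorem also covers the step $\langle\varphi\varphi\varphi\varphi\rangle\to\langle JJ\varphi\varphi\rangle$ attempted in [1], by taking $G\propto\langle J\varphi\varphi\rangle$.

### 4.3 $n$ points: the inverse from all pairings

The second item of the corollary tells us to use several pairings together. Doing so gives an inverse at every multiplicity.

**Theorem 2.** *For every $n\ge2$ and arbitrary vectors $\vec z_a$,*

$$
\Psi_n=\sum_{M\ne\emptyset}(-1)^{|M|+1}\Big(\prod_{(ab)\in M}S^{++}_{ab}\Big)\Phi_M , \tag{4.8}
$$

*where $M$ runs over the nonempty sets of disjoint pairs of legs, and every vector leg $a$ is contracted with $\vec z_a$.*

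On transverse polarizations, $S^{++}_{ab}$ reduces to $\vec\epsilon_a\cdot\vec\epsilon_b$ [9]. Equation (4.8) is then an inclusion–exclusion formula, whose four-point $s$-channel case appears in [1]. The theorem says that it holds at all $n$, and that the derivative terms of (2.2) supply exactly the longitudinal part. In particular, the Ward identity (3.3) is restored.

For the proof we construct a family of solutions of (3.1) with vanishing action. We use the embedding-space components of the gauge field in Lorenz gauge, a description also employed in [10,14].

**Step 1: an ansatz.** Pass to the hyperbolic metric $(d\vec x^2+dt^2)/t^2$ and set $\hat\varphi=t\varphi$. The equations (3.1) keep their form, with $D^2$ replaced by $D^2+2$ in the scalar equation.

Give $\mathbb R^{1,4}$ the product $U\cdot U'=U^iU'^i-\frac12(U^+U'^-+U^-U'^+)$, and let $\mathcal X=(1,\vec x,\vec x^2+t^2)/t$. Then

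$$
\mathcal X\cdot\mathcal X=-1,\qquad \nabla_\mu\mathcal X\cdot\nabla_\nu\mathcal X=g_{\mu\nu},\qquad \nabla_\mu\nabla_\nu\mathcal X=g_{\mu\nu}\mathcal X,\qquad R_{\mu\nu}=-3g_{\mu\nu}.
$$

Take five flavours, with $h$ equal to *minus* this product. This is allowed because the $\Phi_M$ do not depend on $h$. Set

$$
\hat\varphi=A^\mu\nabla_\mu\mathcal X . \tag{4.9}
$$

With $\otimes$ referring to colour, this ansatz gives

$$
\hat\varphi_I\otimes\hat\varphi^I=-A_\nu\otimes A^\nu,\qquad \hat\varphi_I\otimes\nabla_\mu\hat\varphi^I=-A_\nu\otimes\nabla_\mu A^\nu .
$$

All double commutators in the field equations therefore cancel, as does the term $[A^\nu,\nabla_\mu A_\nu]$. Define

$$
C=\nabla^\mu A_\mu,\qquad \mathcal E_\mu=\nabla^2A_\mu+3A_\mu+2[A^\nu,\nabla_\nu A_\mu].
$$

The two field equations become

$$
\mathcal E_\mu-\nabla_\mu C+[C,A_\mu]=0,\qquad (\nabla^2+2)\hat\varphi+2[A^\nu,\nabla_\nu\hat\varphi]+[C,\hat\varphi]=0 .
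$$

Differentiating (4.9), and using $[A^\nu,A_\nu]=0$, we also have the identity

$$
(\nabla^2+2)\hat\varphi+2[A^\nu,\nabla_\nu\hat\varphi]=\mathcal E^\mu\nabla_\mu\mathcal X+2C\mathcal X . \tag{4.10}
$$

Both field equations thus hold if $C=0$ and $\mathcal E_\mu=0$.

**Step 2: solutions with arbitrary $\bar A_i$.** Return to flat coordinates, with Laplacian $\Box$. Write

$$
A_t=t\chi,\qquad \theta=t\partial_t,\qquad P=(1,\vec x,\vec x^2),\qquad B(u)=[A_i,\partial_iu]+[\chi,\theta u].
$$

The ansatz reads

$$
\varphi=A_i\,\partial_iP-\chi P+t^2\chi\,(0,\vec0,1). \tag{4.11}
$$

The left side of (4.10) equals $t^3\big(\Box\varphi+2B(\varphi)+2[\chi,\varphi]\big)$. Setting its $+$ and $i$ components to zero gives

$$
\Box\chi+2B(\chi)=0,\qquad \Box A_i-2\partial_i\chi+2B(A_i)+4[\chi,A_i]=0 . \tag{4.12}
$$

We solve these equations order by order, with boundary values $A_i=\bar A_i$ and $\chi=\partial_i\bar A_i$. For generic plane-wave data, each order is a Dirichlet problem for $\Box$ with a unique decaying solution.

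It remains to check the gauge condition. We have $C=t^2c$, where $c=\partial_iA_i+\theta\chi-\chi$, and $c$ vanishes at $t=0$. Three identities are needed:

$$
\begin{aligned}
\partial_iB(A_i)&=B(\partial_iA_i)+[\partial_i\chi,\theta A_i],\\
\theta B(\chi)&=B(\theta\chi)+[\theta A_i,\partial_i\chi],\\
\Box(\theta\chi-\chi)+2\partial_i\partial_i\chi&=(\theta+1)\Box\chi .
\end{aligned}
$$

Combining them with (4.12) gives

$$
\begin{aligned}
\Box c&=-2B(\partial_iA_i+\theta\chi+\chi)+4[A_i,\partial_i\chi]-4[\chi,\partial_iA_i]\\
&=-2B(c)-4[\chi,c].
\end{aligned}
$$

This equation is homogeneous and has zero boundary data, so $c=0$ at every order. The $+$ and $i$ components of (4.10) then give $\mathcal E_\mu=0$, because the matrix $\nabla_\mu(\mathcal X^+,\mathcal X^i)$ is invertible.

We have thus solved (3.1) for arbitrary $\bar A_i$, with scalar boundary value

$$
\bar\varphi(\bar A)=\bar A_i\,\partial_iP-(\partial_i\bar A_i)\,P . \tag{4.13}
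$$

**Step 3: the action vanishes.** Perturbative solutions with the same boundary values are gauge equivalent, so we may evaluate $S$ on the one just constructed. Since $A_t=0$ at the boundary,

$$
\delta S\propto\int_{t=0}d^3x\;{\rm tr}\big(\partial_tA_i\,\delta\bar A_i-\partial_t\varphi\cdot\delta\bar\varphi\big).
$$

By (4.11), $\partial_t\varphi=(\partial_tA_i)\,\partial_iP-(\partial_t\chi)P$ at $t=0$. We also have $P\cdot P=P\cdot\partial_iP=0$ and $\partial_iP\cdot\partial_jP=\delta_{ij}$. Along the family (4.13), the two terms of $\delta S$ therefore cancel pointwise. Hence

$$
S[\bar A,\bar\varphi(\bar A)]=0 . \tag{4.14}
$$

**Step 4: expansion.** Take $\bar A$ to be a sum of plane waves $\vec z_ae^{i\vec k_a\cdot\vec x}$ with independent colours. Extract the colour-ordered multilinear term of (4.14). Each leg enters either as a gluon or as a scalar, and the scalars are paired by $h$.

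Let $\vec x_{ab}=\vec x_a-\vec x_b$. Since $P(\vec x_a)\cdot P(\vec x_b)=-\frac12x_{ab}^2$, a pair $(ab)$ contributes its two plane waves times minus

$$
\vec z_a\cdot\vec z_b+i(\vec z_b\cdot\vec k_b)\,\vec z_a\cdot\vec x_{ab}-i(\vec z_a\cdot\vec k_a)\,\vec z_b\cdot\vec x_{ab}+\tfrac12(\vec z_a\cdot\vec k_a)(\vec z_b\cdot\vec k_b)\,x_{ab}^2 .
$$

On the plane waves $\vec x_{ab}=-i\vec K_{ab}$, and this expression becomes exactly (2.2). Equation (4.14) therefore reads

$$
\sum_M(-1)^{|M|}\Big(\prod_{(ab)\in M}S^{++}_{ab}\Big)\Phi_M=0 .
$$

The term $M=\emptyset$ is $\Psi_n$, which proves (4.8). ∎

As a check, take $n=2$. Acting on the scalar two-point function $k$, the operator (2.2) gives $k\,\vec z_1\cdot\vec z_2-(\vec z_1\cdot\vec k)(\vec z_2\cdot\vec k)/k$, which is the conserved two-point function.

For $n=3$, equation (4.8) is the known cyclic sum over three pairs [1,5]. Any two of these pairs share a leg, so Theorem 1 shows that all three are needed.

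## 5 Outlooks

The weight-shifting inverse of a single unifying operator does not exist at any $n\ge3$, because it cannot restore the Ward identity of a leg that was turned into a scalar. The full set of unifying relations is inverted by (4.8). Three questions remain.

1. For $n\ge5$, can an operator acting on more than two legs reproduce only the transverse part of $\Psi_n$ from a single mixed correlator? Appendix A does not exclude this, although Theorem 1 shows that the output would violate the Ward identity.
2. How transcendental must scalar seeds be? We have shown that they cannot all be rational. The logarithm at three points and the dilogarithm at four points suggest a lower bound of $n-2$ on the weight, which we have not proved.
3. Is there an analogue for gravitons? The partner of the stress tensor would be a vector of dimension 4, and its soft limit would have to replace (4.7).

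## Appendix A. More on transverse parts

One often compares correlators only after contraction with transverse polarizations. At three and four points this makes no difference to the corollary.

**Lemma 2.** *Let $Z$ be a parity-even rational conformal correlator of $n=3$ or $4$ vectors of dimension 2. If its transverse part vanishes, then $Z=0$.*

*Proof.* Equation (2.1) implies

$$
\vec k\cdot(\mathcal K^i\vec J)=\mathcal K^i_{(3)}(\vec k\cdot\vec J),\qquad \vec\epsilon\cdot\mathcal K^i(\vec k\,u)=2\epsilon^iu , \tag{A.1}
$$

for any function $u$ and transverse $\vec\epsilon$.

For a set $L$ of legs, let $Z_L$ be $Z$ contracted with $\vec k_a$ for $a\in L$, and with transverse $\vec\epsilon_a$ on the other legs. If $Z_L$ vanishes identically, then conformal invariance and (A.1) give

$$
\sum_{a\notin L}\vec\epsilon_a\,Z_{L\cup\{a\}}/k_a^2=0 . \tag{A.2}
$$

Up to three generic transverse polarizations are linearly independent. Hence $Z_L=0$ implies $Z_{L\cup\{a\}}=0$ whenever $n-|L|\le3$. This settles $n=3$.

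For $n=4$ it remains to treat $L=\emptyset$. The solution of (A.2) is

$$
Z_{\{a\}}=\pm k_a^2\,m\,\det(\text{the other three polarizations}).
$$

The four determinants have no common factor, so $m$ is independent of the polarizations. By parity it is a pseudoscalar.

Up to a sign, $\vec k_4\cdot Z$ is therefore $k_4^2m\,\varepsilon_{j_1j_2j_3}$ plus terms that are longitudinal on some leg. With $\vec k_4$ eliminated, it is annihilated by $\mathcal K^i_1+\mathcal K^i_2+\mathcal K^i_3$. Contract this equation with $b^i$, where $\vec b=\vec k_1+\vec k_2$, and with $\vec\epsilon_a=\vec b\times\vec k_a$.

The longitudinal terms drop out by (A.1), since $\vec b\cdot\vec\epsilon_a=0$. We also have $\vec\epsilon_2=-\vec\epsilon_1$, so only the last term of (2.1) survives. It gives

$$
\det(\vec\epsilon_1,\vec b,\vec\epsilon_3)\,\big(\vec\epsilon_1\cdot\partial_{\vec k_1}+\vec\epsilon_2\cdot\partial_{\vec k_2}\big)m=0 .
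$$

The determinant is nonzero for non-coplanar momenta. Thus $m$ is unchanged when $\vec k_1$ and $\vec k_2$ are rotated about their sum. One such rotation takes the configuration to its mirror image in the plane of $\vec k_3$ and $\vec k_4$. Hence $m=-m=0$, and the lemma follows from (A.2). ∎

Suppose that $X$ is as in Theorem 1 and has the transverse part of $\Psi_3$ or $\Psi_4$. Its parity-even part is a sum of the same kind, since reflections preserve both rational correlators and weight-shifting operators. By Lemma 2 this part equals $\Psi_n$, contradicting the corollary.

At any $n\ge4$, there is also a transverse obstruction for operators that act only on the two scalar legs of $\Phi_{\{(ab)\}}$. Give all other legs positive helicity. The correlators have at most a simple pole in the total energy, whose residue is the flat amplitude [17,20].

For two scalars and positive-helicity gluons this amplitude vanishes. The mixed correlator is then regular at generic points of zero total energy, and it stays regular under any weight-shifting operator on legs $a,b$. In contrast, $\Psi_n$ with negative helicity on $a$ and $b$ has the nonzero Parke–Taylor amplitude as its residue.
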